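# EF1 under conflict constraints: bounded degree suffices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Indivisible items form the vertices of a conflict graph of maximum degree Δ, and every agent must receive an independent set. We prove that a complete allocation that is envy-free up to one item (EF1) exists as soon as the number of agents exceeds a polynomial in Δ. The agents may have different, arbitrary monotone valuations, and the number of items is unrestricted. For goods, 242Δ² agents suffice. For chores, O(Δ² log² Δ) agents suffice, and O(Δ log Δ) suffice if costs are additive. On paths, three agents suffice for both goods and chores. This answers a question of Equbal et al.

## 1. Introduction

Let G be a graph on a set M of m items, with maximum degree at most Δ, where Δ ≥ 1. Each of n agents has a *monotone* function $f_i:2^M\to\mathbb R_{\ge0}$, meaning that $f_i(\emptyset)=0$ and $f_i(S)\le f_i(T)$ for $S\subseteq T$. These functions are values in an instance of *goods* and costs in an instance of *chores*.

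An *allocation* is a partition $(A_1,\dots,A_n)$ of all of M, with empty parts allowed. It is *feasible* if every $A_i$ is independent in G. Put $f^-(S)=\min_{o\in S}f(S\setminus\{o\})$ and $f^-(\emptyset)=0$. An allocation is *EF1* if for all i, j,

$$f_i(A_i)\ge f_i^-(A_j)\quad\text{(goods)},\qquad f_i^-(A_i)\le f_i(A_j)\quad\text{(chores)}.$$

Without conflicts, EF1 allocations of goods always exist [7]. Without fairness, feasible allocations exist whenever n > Δ. The basic question is whether a condition on n and Δ alone guarantees both.

### Previous results

**Identical additive valuations.** The Hajnal–Szemerédi theorem covers equal item values when n > Δ. Equbal et al. [1] proved existence on paths for n ≥ 3. Haviv [3] proved existence on all graphs for n ≥ 3Δ−1, improving approximate results of Barman and Viswanathan [5]. About 3Δ/2 agents are necessary [4, 5]. For identical valuations, the definitions for goods and chores coincide.

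**Different additive valuations.** Hummel and Hetland [2] proved existence for goods when every component of G has at most n vertices, and on paths when n ≥ 3 and all values are 0 or 1. They asked what happens between the degree and the component size. Markakis and Samaris [4] proved existence when m ≤ 2n and Δ ≤ 2n/3. They also proved it for agents with a common ranking when $m\le n\lfloor n/\Delta\rfloor+n-\Delta$. Yoneda and Yoneda [6] obtain EF1 by allowing some conflicts to be violated.

**Monotone valuations.** For two agents, Equbal et al. [1] proved that every graph has an EF1 partial allocation that is *maximal*: no remaining item can be feasibly added. Their first concluding open problem is existence for three or more agents on paths and, more generally, on interval graphs.

To my knowledge, no bound on n in terms of Δ was known to suffice for agents with different valuations, even for additive valuations on a path.

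### New results

**Theorem 1 (goods).** Let p ≥ 9Δ be a prime. A feasible EF1 allocation of goods exists, for arbitrary monotone valuations, if either

- (a) n > p(2p−3), or
- (b) at least 2p−2 of the agents have the same valuation.

In particular, it exists if n ≥ 242Δ², or if 22Δ agents have the same valuation.

**Theorem 2 (chores).** There is an absolute constant C such that a feasible EF1 allocation of chores exists

- (a) for arbitrary monotone costs, if $n\ge C\Delta^2\log^2(2\Delta)$;
- (b) for arbitrary additive costs, if $n\ge C\Delta\log(2\Delta)$.

**Theorem 3 (paths).** If G is a disjoint union of paths and n ≥ 3, a feasible EF1 allocation exists for arbitrary monotone goods and for arbitrary monotone chores.

Theorem 1(b) extends the linear bound of [3], with a larger constant, to identical monotone valuations. Theorem 2(b) is optimal up to the logarithm. Theorem 3 is sharp, since complete EF1 allocations of a path can fail to exist for two agents [1]. Together with the two-agent theorem of [1], it shows that paths have maximal EF1 allocations for every number of agents.

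### Method

We reduce conflict constraints to connectivity constraints. We arrange the items on a line so that conflicting items are far apart, and take an EF1 division into intervals. The difficulty is to ensure that no interval is long.

For goods, we find a suitable arrangement by equivariant topology. For chores, a random arrangement works. For paths, we use a circle and a divisibility argument for the Brouwer degree.

If m ≤ n, giving each agent at most one item is feasible and EF1. We therefore assume m > n in all three theorems.

## 2. Dividing a line or a circle

For a list of items S, let $f^\circ(S)$ be the smaller of the two values obtained by deleting its first item or its last item. Put $f^\circ(\emptyset)=0$. An allocation into intervals is *outer-EF1* if the EF1 inequalities hold with $f_i^\circ$ in place of $f_i^-$. Since $f_i^-\le f_i^\circ$, this implies EF1.

**Proposition 4.** Let M = {1,…,m} with m ≥ n ≥ 2. The following hold for monotone goods and for monotone chores.

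- (a) There is an outer-EF1 allocation into intervals.
- (b) If n ≥ 3 and m = 2L+1, there is an EF1 allocation into cyclic intervals, each with at most L items.

Part (a) is due to Igarashi [9] for goods, and to Bilò, Loebl and Vinci [10] for chores (see also [11]). Part (b) is new, and our proof gives both parts. The use of auxiliary valuations for rounding goes back to [8, 9]; see also [12]. Averaging the agents' demands is an idea of Gale [13].

*Proof.* **Step 1: valuations on arcs.** For reals a ≤ b ≤ a+m and τ ∈ [0,1), let

$$J_\tau(a,b)=\{\lfloor a+\tau\rfloor+1,\dots,\lfloor b+\tau\rfloor\},$$

with items read modulo m. Put $\eta=1/(2n+2)$ and

$$F_i(a,b)=\frac1\eta\,\min_T\int_T f_i(J_\tau(a,b))\,d\tau,$$

where T ranges over subsets of [0,1) of measure η.

Moving a and b by at most ξ changes $J_\tau(a,b)$ only for a set of τ of measure at most 2ξ. Hence $F_i$ is continuous. Also $F_i(a+m,b+m)=F_i(a,b)$. If b−a ≤ 1/2, then $J_\tau(a,b)$ is empty for at least half of all τ, so $F_i(a,b)=0$.

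Suppose the pair $(\lfloor a+\tau\rfloor,\lfloor b+\tau\rfloor)$ is constant on a set of measure at least η, and let $S=J_\tau(a,b)$ for τ in this set. Then

$$f_i^\circ(S)\le F_i(a,b)\le f_i(S).\tag{1}$$

For the upper bound, choose T inside this set. For the lower bound, note that $J_{\tau'}(a,b)$ contains S minus its first item if τ′ ≥ τ, and S minus its last item if τ′ ≤ τ.

**Step 2: excess demand.** Choose ε > 0 so that ε(m+1) is smaller than every positive difference between two values of any $f_i$. Let

$$\Omega=\Big\{y\in\mathbb R^n_{\ge0}:\sum_j y_j=m\Big\}.$$

A pair $(\theta,y)\in\mathbb R\times\Omega$ defines cuts $x_j=\theta+y_1+\dots+y_j$ for 0 ≤ j ≤ n. Define

$$u_{ij}=\pm\big(F_i(x_{j-1},x_j)+\varepsilon y_j\big),$$

with the plus sign for goods and the minus sign for chores. Then put

$$w_{ij}=\max\Big\{0,\;u_{ij}-\max_k u_{ik}+\frac\varepsilon2\Big\},\qquad d_{ij}=\frac{w_{ij}}{\sum_k w_{ik}},\qquad D_j(\theta,y)=\sum_i d_{ij}-1.$$

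The map D is continuous and takes values in the hyperplane of vectors with coordinate sum zero. To compute degrees, we identify Ω with a subset of this hyperplane by subtracting its centre z = (m/n,…,m/n).

Suppose $y_j\le1/2$, and let $y_k$ be a largest coordinate, so that $y_k\ge m/n\ge1$. Then $|u_{ij}|\le\varepsilon/2$ and $|u_{ik}|\ge\varepsilon$ for every i. Consequently

$$D_j=-1\ \text{ for goods},\qquad D_k=-1\ \text{ for chores}.\tag{2}$$

Thus every zero of D has all $y_j>1/2$.

On the boundary of Ω, apply (2) with $y_j=0$; here $y_k>m/n$. For goods, D and y−z are both negative in coordinate j. For chores, D and z−y are both negative in coordinate k. So the straight-line homotopy from D(θ,·) to ±(y−z) has no zero on the boundary, and

$$\deg\big(D(\theta,\cdot),\operatorname{int}\Omega,0\big)=\pm1.\tag{3}$$

In particular, D(0,·) has a zero.

**Step 3: a zero with no long arc.** We claim that D has a zero (θ,y) with all $y_j\le m/2$. Suppose not. Then, for every θ, all zeros of D(θ,·) lie in the disjoint open sets

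$$\Omega_j=\{y\in\operatorname{int}\Omega:y_j>m/2\},$$

and none lies on their boundaries. Let $\delta_j=\deg(D(0,\cdot),\Omega_j,0)$. By (3), $\sum_j\delta_j=\pm1$.

Let $R(y_1,\dots,y_n)=(y_2,\dots,y_n,y_1)$. The pairs $(-y_1,y)$ and $(0,Ry)$ describe the same arcs modulo m, with indices shifted by one. Therefore

$$D(-y_1,y)=R^{-1}D(0,Ry).$$

The homotopy $y\mapsto D(-sy_1,y)$, for 0 ≤ s ≤ 1, has no zero on the boundary of $\Omega_j$. Conjugation by a linear automorphism preserves degree, and $R\Omega_j=\Omega_{j-1}$ with indices modulo n. Hence $\delta_j=\delta_{j-1}$ for every j. This gives $n\delta_1=\pm1$, a contradiction.

**Step 4: rounding.** At a zero of D, the matrix $(d_{ij})$ is doubly stochastic. So there is a permutation π with $d_{i\pi(i)}>0$ for all i. Thus $u_{i\pi(i)}>u_{ij}-\varepsilon/2$ for all i, j.

Let $T_0\subseteq[0,1)$ be any set of measure at least 1/2. Since $x_n=x_0+m$, the vector $(\lfloor x_j+\tau\rfloor)_{j=0}^n$ takes at most n+1 values. It is therefore constant on a subset of $T_0$ of measure at least η. Fix τ in this subset. The sets $S_j=J_\tau(x_{j-1},x_j)$ partition M, and we give $S_{\pi(i)}$ to agent i. By (1),

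$$f_i(S_{\pi(i)})>f_i^\circ(S_j)-\varepsilon(m+1)\quad\text{for goods},$$

$$f_i^\circ(S_{\pi(i)})<f_i(S_j)+\varepsilon(m+1)\quad\text{for chores}.$$

By the choice of ε, the allocation is outer-EF1.

For (a), take a zero with θ = 0, and take $T_0=[0,1)$.

For (b), take the zero from Step 3, and let $T_0$ be the set of τ for which every rounded arc has at most L items. An arc of length at most L always has at most L items. An arc of length L+α, with 0 < α ≤ 1/2, has more than L items on a set of τ of measure α.

At most two arcs are longer than L, since 3L ≥ m. If there are two, their excesses sum to less than 1/2, because a third arc has length greater than 1/2. In every case $T_0$ has measure at least 1/2, as required. ∎

## 3. Paths: proof of Theorem 3

Add dummy items that do not affect any $f_i$, until the number of items is m = 2L+1 ≥ n. Add edges so that G becomes a single path $o_1,\dots,o_m$.

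Place $o_k$ at position kL modulo m. This is a bijection because gcd(L, 2L+1) = 1. Adjacent items are at cyclic distance L, so every cyclic interval with at most L items is independent. Proposition 4(b) now gives a feasible EF1 allocation. Deleting the dummy items preserves feasibility and EF1. ∎

## 4. Goods: proof of Theorem 1

In this section and the next, we assume that each $f_i$ is *strictly* monotone. To arrange this, replace $f_i(S)$ by $f_i(S)+\gamma|S|$, with γ > 0 small enough to preserve all strict inequalities between values. An allocation that is EF1 for the new functions is EF1 for the old ones. The change preserves additivity and equality of valuations.

Call a partition $(V_1,\dots,V_q)$ of M into possibly empty *blocks* **separated** if every edge joins blocks whose indices differ by at least 2.

**Observation 5.** List the items of a separated partition block by block. If an interval S of this list contains an edge, then some block $V_t$ satisfies $f_i^\circ(S)>f_i(V_t)$ for every i.

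*Proof.* Take t strictly between the indices of the blocks containing the ends of the edge. Then S contains $V_t$, and the first and last items of S lie outside $V_t$. Deleting either one leaves a proper superset of $V_t$. ∎

We will find a separated partition in which every block is nearly the favourite of many agents. We use two standard results. As usual, (−1)-connected means nonempty, and k-connected is no condition for k ≤ −2.

**Nerve lemma** (see [14]). Suppose a finite simplicial complex is the union of a nonempty family of subcomplexes, and for each t ≥ 1 every intersection of t of them is (k−t+1)-connected. Then the complex is k-connected.

**Dold's theorem** [15]. Suppose a nontrivial finite group acts freely and simplicially on finite complexes K and Q. If K is k-connected and dim Q ≤ k, there is no equivariant continuous map from K to Q.

### The complex of partial colourings

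A partial colouring of M by $\mathbb Z_p$ is *admissible* if the colours of adjacent items never differ by 0 or ±1. Viewed as subsets of $M\times\mathbb Z_p$, the admissible partial colourings form a simplicial complex K.

The next proof adapts the nerve argument for chessboard complexes [14]. See [16] for related connectivity results.

**Lemma 6.** If p ≥ 9Δ, then K is (m−2)-connected.

*Proof.* For W ⊆ M and lists $L_v\subseteq\mathbb Z_p$, let K(W,L) be the complex of admissible partial colourings of W from these lists. Let $d_W(v)$ be the degree of v in G[W], and put

$$\Phi(W,L)=\sum_{v\in W}\min\Big\{1,\frac{|L_v|-6d_W(v)}{3\Delta}\Big\}.$$

We show by induction on |W| that K(W,L) is k-connected for $k=\lceil\Phi(W,L)\rceil-2$. The lemma is the case of W = M and full lists, where Φ = m.

If Φ ≤ 0, there is nothing to prove. Otherwise some v has $|L_v|>6d_W(v)$. For $c\in L_v$, let $K_c$ consist of the faces σ for which σ ∪ {(v,c)} is a face. Each $K_c$ is a cone, hence contractible. These subcomplexes cover K(W,L), because the neighbours of v forbid at most $3d_W(v)$ colours.

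Let $B\subseteq L_v$ have size t ≥ 2. Then

$$\bigcap_{c\in B}K_c=K(W\setminus\{v\},L'),$$

where L′ is obtained by deleting B+{−1,0,1} from the list of each neighbour of v. Each such neighbour loses at most 3t colours and one unit of degree, so its term in Φ falls by at most (3t−6)/(3Δ). There are at most Δ neighbours, and the term of v is at most 1. Hence

$$\Phi(W\setminus\{v\},L')\ge\Phi(W,L)-(t-2)-1.$$

By induction, the intersection is (k−t+1)-connected. The nerve lemma completes the proof. ∎

### Making every block popular

The labelling below follows the pattern of the $\mathbb Z_p$-Tucker lemma [17].

**Lemma 7.** Under either hypothesis of Theorem 1, there are a separated partition $(V_1,\dots,V_p)$ and a set H of p−1 items with the following property. For every t, at least 2p−2 agents i satisfy

$$f_i(V_t)\ge f_i(V_s\setminus H)\quad\text{for all }s.\tag{4}$$

*Proof.* Note that m > n ≥ p. The group $\mathbb Z_p$ acts freely on K by shifting colours. For a face σ, let $\sigma_t$ be the set of items of colour t.

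For every nonempty face σ, there is a colour ℓ(σ) such that at least 2p−2 agents regard $\sigma_{\ell(\sigma)}$ as a most valuable colour class. Under hypothesis (a), this is the pigeonhole principle. Under (b), take a favourite class of the identical agents. Choose ℓ on one face of each orbit, and extend it by ℓ(σ+a) = ℓ(σ)+a.

Let Σ be the simplex with vertex set $\mathbb Z_p$. Let Q be the join of its boundary ∂Σ with m−p copies of the discrete set $\mathbb Z_p$. Then dim Q = m−2, and $\mathbb Z_p$ acts freely on Q because p is prime.

Fix an order on M. Map each nonempty face σ of K to a vertex of Q as follows.

- If |σ| ≤ m−p, use the colour of the first coloured item, in copy number |σ| of $\mathbb Z_p$.
- If |σ| > m−p, use the vertex ℓ(σ) of ∂Σ.

This assignment is equivariant. A chain of faces has at most one face of each size. Its image is therefore a simplex of Q unless it contains all p vertices of ∂Σ. If that never happened, we would have an equivariant simplicial map from the barycentric subdivision of K to Q. This would contradict Lemma 6 and Dold's theorem.

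So there is a chain $\sigma^1\subset\dots\subset\sigma^p$, with sizes m−p+1,…,m, on which ℓ takes every value. Let $V_t=\sigma^p_t$ for t = 1,…,p. This partition is separated. Let H be the set of p−1 items that $\sigma^1$ leaves uncoloured.

Given t, take the face σ in the chain with ℓ(σ) = t. At least 2p−2 agents satisfy, for all s,

$$f_i(V_s\setminus H)=f_i(\sigma^1_s)\le f_i(\sigma_s)\le f_i(\sigma_t)\le f_i(V_t).\qquad∎$$

### Completing the proof

List the items block by block according to Lemma 7. Take an outer-EF1 allocation into intervals, by Proposition 4(a). We show that it is feasible.

Suppose $A_j$ contains an edge, and let $V_t$ be the block given by Observation 5. Call a bundle *exceptional* if it meets H or meets two different blocks.

At most p−1 bundles meet H. Each of the p−1 boundaries between consecutive blocks is crossed by at most one bundle, and $A_j$ crosses at least two of them. So at most p−2 bundles meet two blocks. In total, at most 2p−3 bundles are exceptional.

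Hence some agent i who satisfies (4) for this t has a bundle that is not exceptional. That is, $A_i\subseteq V_s\setminus H$ for some s. Then

$$f_i(A_i)\le f_i(V_s\setminus H)\le f_i(V_t)<f_i^\circ(A_j),$$

which contradicts outer-EF1.

Finally, there is always a prime with 9Δ ≤ p ≤ 11Δ. For Δ = 1 take 11, and for Δ = 2 take 19. For Δ ≥ 3, use Nagura's theorem [18] that there is a prime between x and 6x/5 whenever x ≥ 25. This gives the stated constants. ∎

## 5. Chores: proof of Theorem 2

It suffices to find a separated partition, and a block-by-block listing, with the following property.

> **(P)** For every agent i and every partition of the list into n possibly empty intervals, some interval S has $f_i(S)\le\min_t f_i(V_t)$.

Indeed, take an outer-EF1 allocation into intervals. If $A_i$ contained an edge, Observation 5 and (P) would give $f_i^\circ(A_i)>f_i(V_t)\ge f_i(A_j)$ for some t and j. This is a contradiction.

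We use a standard random colouring procedure (compare [19]). Put q = 24Δ and fix an order on M.

1. Every item independently draws a uniform *tentative colour* from {1,…,q}.
2. An item *keeps* this colour unless an earlier neighbour has a tentative colour within distance 1 of it.
3. The other items are coloured one at a time. Each receives a uniformly random colour among those at distance at least 2 from the colours of its already coloured neighbours.

In step 3 there are always at least q−3Δ ≥ q/2 choices. The colour classes $V_1,\dots,V_q$ form a separated partition.

When a colour t is fixed, let $Z_u$ indicate that the tentative colour of u is within distance 1 of t. These indicators are independent, and $\Pr(Z_u=1)\le3/q$.

### Monotone costs

For a set I, let $I_\rho$ be the random subset containing each element independently with probability ρ.

**Lemma 8.** If I is independent in G, then $V_t\cap I$ stochastically dominates $I_{1/(2q)}$.

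*Proof.* For w ∈ I, let $Y_w$ indicate that w has tentative colour t, and let $X_w$ indicate that w keeps colour t. Then

$$X_w=Y_w\prod_u(1-Z_u),$$

where u ranges over the earlier neighbours of w. The variables $Y_w$ for w ∈ I and $Z_u$ for u ∉ I are mutually independent.

Fix v ∈ I. Let E be an event of positive probability that specifies $X_w$ for all w ∈ I∖{v}. Given $(Z_u)_{u\notin I}$, the probability of E is a product with one factor for each such w.

Changing one $Z_u$ from 1 to 0 affects at most Δ factors. An affected factor that requires $X_w=1$ was zero before the change. One that requires $X_w=0$ changes from 1 to at least 1−1/q. Thus

$$\Pr(E\mid Z_u=0)\ge(1-1/q)^\Delta\Pr(E\mid Z_u=1)\ge\tfrac12\Pr(E\mid Z_u=1).$$

It follows that $\Pr(E)\ge\frac12\Pr(E\mid Z_u=1)$, and hence $\Pr(Z_u=1\mid E)\le6/q$. Since $Y_v$ is independent of all the other variables,

$$\Pr(X_v=1\mid E)\ge\frac1q\Big(1-\frac{6\Delta}q\Big)\ge\frac1{2q}.$$

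Revealing the $X_v$ one at a time now gives the domination. ∎

*Proof of Theorem 2(a).* Put $k=\lceil3\log_2n\rceil$ and ρ = 1/(2qk). Fix a partition of M into Δ+1 independent sets, called *types*. Give each item an independent uniform label from {1,…,4k}.

Group the items into *cells* by final colour, type, label, and whether they kept their tentative colour. The number of cells is N = 8kq(Δ+1). If C is large enough, the hypothesis gives n ≥ kN.

Each cell of type I is stochastically dominated by $I_\rho$. For a cell of kept items, this holds because the cell lies inside the set of items of I with a given tentative colour and label. For the other cells, condition on all tentative colours. Each item then joins the cell in step 3 with conditional probability at most (2/q)/(4k) = ρ.

For each agent i, choose a median of $f_i(I_\rho)$ for every type I, and let $\mu_i$ be the largest of these medians. We bound two kinds of bad events.

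- **A block costs agent i less than $\mu_i$.** Let I be the type attaining $\mu_i$. By Lemma 8, $V_t$ dominates $I_{k\rho}$, which dominates the union of k independent copies of $I_\rho$. Each copy costs at least $\mu_i$ with probability at least 1/2. So $\Pr(f_i(V_t)<\mu_i)\le2^{-k}$.

- **A cell contains k disjoint sets, each costing agent i more than $\mu_i$.** For every type I, the increasing event $f_i(I_\rho)>\mu_i$ has probability at most 1/2. The van den Berg–Kesten inequality [20] says that, under a product measure, increasing events occur on disjoint sets with probability at most the product of their probabilities. By domination, this bad event also has probability at most $2^{-k}$.

The total probability of all bad events is at most $n(q+N)2^{-k}\le2/n<1$. Fix an outcome with no bad event. List the items block by block, keeping each cell consecutive.

Consider an agent i and a partition into n intervals. At most N−1 intervals meet two cells. Among the rest, at most (k−1)N cost more than $\mu_i$. Since n ≥ kN, some interval costs at most $\mu_i\le\min_tf_i(V_t)$. This proves (P). ∎

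### Additive costs

*Proof of Theorem 2(b).* We first show that for every nonempty S ⊆ M and every colour t,

$$\Pr\Big(|V_t\cap S|<\frac{|S|}{4q}\Big)\le2e^{-|S|/(16q)}.\tag{5}$$

Let $B=\sum_uZ_u\,|N_G(u)\cap S|$. This is a sum of independent terms in [0,Δ], with mean at most 3Δ|S|/q = |S|/8. The Chernoff bound gives

$$\Pr(B\ge|S|/2)\le(e/4)^{|S|/(2\Delta)}\le e^{-|S|/(16q)}.$$

Reveal the tentative colours in the fixed order. Call v ∈ S *eligible* if no earlier neighbour u has $Z_u=1$. Eligibility is known before the colour of v is revealed, and an eligible item draws and keeps colour t with probability 1/q.

Consider the first ⌈|S|/2⌉ such trials, adding auxiliary independent trials if there are too few. They are independent, so they give fewer than |S|/(4q) successes with probability at most $e^{-|S|/(16q)}$. If B < |S|/2, no auxiliary trials are needed. This proves (5).

Put s = ⌊n/2⌋. For each agent i and each j with 1 ≤ j ≤ m/s, apply (5) to the set $S_{ij}$ of her js costliest items. If C is large enough, then s ≥ 4q and

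$$2nq\sum_{j\ge1}e^{-js/(16q)}<1.$$

So there is an outcome with $|V_t\cap S_{ij}|\ge j$ for all i, j, t.

Let $c_1\ge\dots\ge c_m$ be the item costs of agent i. In every block, her j-th costliest item costs at least $c_{js}$. Hence

$$f_i(V_t)\ge\sum_{j=1}^{\lfloor m/s\rfloor}c_{js}\ge\frac1s\sum_{r>s}c_r.$$

In any partition into n bundles, at least n−s ≥ s bundles avoid her s costliest items. One of these costs at most $\frac1s\sum_{r>s}c_r$. Thus (P) holds for any block-by-block listing. ∎

## 6. What remains open

For goods, the number of agents that guarantees a feasible EF1 allocation lies between about 3Δ/2 and 242Δ². I do not know whether O(Δ) agents always suffice. The proofs establish existence and do not give polynomial-time algorithms. The question of [1] for general interval graphs remains open when n is small compared with Δ.
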